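# Periodic orbits for many particles with finite angular momentum: the limit of the figure eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an odd number $n$ of equal masses moving under inverse square forces on a common figure eight orbit of least action, in a frame rotating about the long axis of the orbit. It is proved that these orbits converge as $n\to\infty$ to a unique family of curves. As the angular momentum grows, this family passes continuously from a plane eight to a doubly covered circle. The logarithmic growth of the frequency is obtained together with its constant term. The crossing angle is shown to tend to $\pi/2$, and the speed at the crossing to $\sqrt3$ times the mean speed.

keywords: $n$-body problem, choreographies, knot energies

## Introduction

The figure eight orbit of three equal masses was found numerically by Moore [1], and its existence was proved by Chenciner and Montgomery [2]. Nauenberg [3] continued it to finite angular momentum, in the plane and in space, by perturbation theory and computation. Rotation about the long axis gives Marchal's family [4,5]. Computer-assisted proofs have since shown that this family reaches Lagrange's triangle [6], determined a second spatial family [7], and established the uniqueness of the minimizing eight [8]. For each fixed odd $n$, eights and their rotating versions have been studied variationally [9–11] and numerically [12].

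Much less is known when $n$ is large. From his computations, which include 201 particles, Nauenberg concluded that the plane eight has a unique limit, with a logarithmic growth of the frequency [3]. As we recall it, Chenciner's surveys [13] also raise this question and report numerical evidence by Simó that the crossing angle tends to $\pi/2$. We know of no proof of these statements. One difficulty is that to leading order almost any smooth curve carries an approximate solution [14], so the shape is decided at the next order. The continuum theory in [15] is restricted to forces weaker than Newton's.

In this paper we prove these statements, extend them to finite angular momentum, and identify the limit curves as minimizers of one of O'Hara's knot energies [16] with an area term. We also find the limiting velocity at the crossing, which differs from that of the limit curve. We use convexity in squared chords, as was done for the circle in [17,18], and the stretching of curves due to Reshetnyak and Sallee [19,20]. Other force laws, and rotation in the plane of the orbit, are not treated.

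## Variational method for periodic orbits

Let $n$ be odd, and take the masses and the gravitational constant equal to 1. Set
$$\tau=\frac{2\pi}{n},\qquad \lambda=\sum_{1\le j<n/2}\frac1j,\qquad \omega^2=\frac{\lambda}{\tau},\qquad \epsilon=\frac{\mu_n}{\lambda},\tag{1}$$
where $\mu_n\ge0$ tends to a finite limit $\mu$. By Kepler scaling, this choice of the frequency $\omega$ only fixes the size of the orbit. At time $t/\omega$ particle $j$ is placed at
$$\big(x(t+j\tau),\,e^{-i\epsilon t}z(t+j\tau)\big)\in\mathbb R\times\mathbb C .$$

A *loop* is a $2\pi$-periodic $H^1$ map $q=(x,z)$ of mean zero with
$$x(-t)=x(t+\pi)=-x(t),\qquad z(t+\pi)=z(t),\qquad z(-t)=\overline{z(t)}.\tag{2}$$
Write $z=u+iy$. The case $u=0$ is the Fourier ansatz of [3] for the plane eight. A loop is *monotone* if, on $[0,\pi/2]$, $x$ is nondecreasing, $u$ is nonincreasing, and $y$ is first nondecreasing and then nonincreasing.

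Put $\Delta_hq(t)=q(t+h)-q(t)$ and $Dq=(x',z'-i\epsilon z)$. Single integrals without limits are over $[0,2\pi]$. Up to a constant factor the action is
$$A_n(q)=\frac\lambda2\int|Dq|^2+\tau\sum_{j<n/2}\int\frac1{|\Delta_{j\tau}q|}.\tag{3}$$
We also define
$$S(q)=\int\operatorname{Im}(\bar zz'),\qquad E(q)=\int_0^\pi dh\int\Big(\frac1{|\Delta_hq|}-\frac1h\Big),\tag{4}$$
where $E$ is used only for loops of unit speed.

**Theorem.**

(a) *For large odd $n$, $A_n$ has minimizers among loops. Each gives a collision-free solution of Newton's equations, is monotone after changes of sign of $x,y,u$, and has $u=0$ if $\mu_n=0$.*

*Let $q_n$ be any monotone minimizer.*

(b) *Among unit speed loops, $E-\mu S$ has exactly one monotone minimizer $\gamma_\mu$, and $q_n\to\gamma_\mu$ in $H^1$. The only double point of $\gamma_\mu$ is $\gamma_\mu(0)=\gamma_\mu(\pi)$. The curve $\gamma_\mu$ is continuous in $\mu$, is planar for $\mu=0$, and tends to the circle $(0,e^{2it}/2)$ as $\mu\to\infty$.*

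(c) *The angular momentum $J_n$ about the $x$-axis satisfies $J_n/(n\omega)\to S(\gamma_\mu)/2\pi$. This limit is positive for $\mu>0$ and takes every value in $[0,1/2)$. If the orbit is rescaled so that $|q_n'|^2$ has mean 1, its frequency satisfies*
$$\tilde\omega^2=\frac n{2\pi}\Big(\log\frac n2+C_E+\frac{E(\gamma_\mu)+2\mu S(\gamma_\mu)}{2\pi}+o(1)\Big),\tag{5}$$
*where $C_E$ is Euler's constant.*

(d) *In the coordinates $(x,y,u)$ let $e_*=(1,1,0)/\sqrt2$. For every $\mu$, the curve $\gamma_\mu$ is differentiable at $0$, and*
$$\gamma_\mu'(0)=e_*,\qquad \lim_{n\to\infty}q_n'(0)=\sqrt3\,e_*.\tag{6}$$
*Thus $\gamma_\mu$ crosses itself at a right angle, and the crossing angle of $q_n$ tends to $\pi/2$.*

Below, $n$ is large, and $c,C$ are positive constants independent of $n$. We write $f\asymp g$ for $cg\le f\le Cg$.

For comparison we use *extended loops* $Q=(X,Z)$, which satisfy Eq. 2 but take values in $\mathbb R^k\times\mathbb C^k$ for some $k$. Eqs. 3 and 4 apply to them unchanged. Squared speeds, squared chords and $S$ are additive under direct sums $Q_1\oplus Q_2$.

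We first remove the divergent part of the action. Put $\rho_h=|\Delta_hq|/h$ and $g(\rho)=\rho^2/2+1/\rho-3/2\ge0$. Then
$$A_n=3\pi\lambda+F_n-\mu_nS+\frac{\mu_n^2}{2\lambda}\int|z|^2,\qquad F_n(q)=\sum_{j<n/2}\frac{\mathcal E(q,j\tau)}j,\tag{7}$$
where
$$\mathcal E(q,h)=\int\Big(\frac{|q'|^2}2+\frac1{\rho_h}-\frac32\Big)=\frac12\int(|q'|^2-\rho_h^2)+\int g(\rho_h).$$
Both of the last terms are nonnegative, because Parseval's identity gives
$$\int(|q'|^2-\rho_h^2)\asymp\psi(h):=\sum_kk^2|\hat q_k|^2\min(1,k^2h^2).\tag{8}$$

Let $\sigma$ be a lemniscate, parametrized as a unit speed loop. Its crossing is transversal, so
$$|\Delta_h\sigma(t)|\ge\begin{cases}ch,&0\le h\le\pi/2,\\ c\big(\pi-h+\operatorname{dist}(t,\pi\mathbb Z)\big),&\pi/2\le h\le\pi.\end{cases}\tag{9}$$
Hence $\mathcal E(\sigma,h)$ is $O(h^2)$ at $0$ and at most logarithmic at $\pi$. Since $j\tau\le\pi-\tau/2$, we get $F_n(\sigma)\le C$.

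The action is coercive and weakly lower semicontinuous, so a minimizer $q_n$ exists. Compare it with $\sigma$, using $S\le\frac12\int|q'|^2$ and $F_n\ge\lambda(\frac12\int|q'|^2-3\pi)$. This gives
$$\int|q_n'|^2\le7\pi,\qquad F_n(q_n)\le C.\tag{10}$$

Next we show that extra dimensions cannot lower the action. We need Reshetnyak's majorization theorem [19]: for every closed rectifiable curve in Euclidean space there are a compact convex plane region and a 1-Lipschitz map of that region which carries its boundary onto the curve, preserving arc length. The boundary may be a segment traversed twice.

**Lemma 1.** *For every extended loop $(X,Z)$ there is a monotone loop $(x,z)$ with $|x'|\le|X'|$, $|z'|\le|Z'|$ and $S(z)\ge S(Z)$, such that $|\Delta_hx|\ge|\Delta_hX|$ and $|\Delta_hz|\ge|\Delta_hZ|$ for all $h$.*

*Proof.* Take $x(t)=\int_0^t|X'|$ for $|t|\le\pi/2$, and extend it by $x(\pi-t)=x(t)$. This works because $X(\pi-t)=X(t)$.

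Let $\mathcal D$ be the set of $\pi$-periodic $H^1$ curves $Y$, in any $\mathbb C^k$, with $|Y'|\le|Z'|$, $S(Y)\ge S(Z)$, and chords at least as long as those of $Z$. Majorization replaces $Y\in\mathcal D$ by a positively oriented convex plane curve with the same speed and no shorter chords. It does not decrease $S$, because $S(Y)$ is four times the symplectic area of a spanning disc, and a 1-Lipschitz map does not increase area.

The plane curves of mean zero in $\mathcal D$ form a weakly compact subset of $H^1$. Therefore $\iint|Y(s)-Y(t)|\,ds\,dt$ attains its maximum over $\mathcal D$ at a convex plane curve $z$. The curve $z^*(t)=\overline{z(-t)}$ is another maximizer. The two have equal chords, since otherwise $(z\oplus z^*)/\sqrt2\in\mathcal D$ would do better.

Thus $z(-t)=Tz(t)$ for an isometry $T$. If $z$ encloses positive area, $T$ is an orientation-reversing involution, hence a reflection in a line. If $z$ lies on a segment, $T$ can be chosen to be such a reflection. Move this line to the real axis and subtract the mean, so that Eq. 2 holds.

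On a convex closed curve each coordinate rises along one arc and falls along the complementary arc. Since $u$ is even and $y$ is odd, changes of their signs make the loop monotone. These changes give $S=-8\int_0^{\pi/2}yu'\ge0$, so they do not decrease $S$. ∎

Let $\Pi$ delete the Fourier modes divisible by $n$, which describe the center of mass. Define $B_n$ by replacing the term $\frac{\mu_n^2}{2\lambda}\int|z|^2$ of $A_n$ with
$$\frac{\mu_n^2}{2\lambda}\int|\Pi z|^2=\kappa\tau\sum_{j<n/2}\int|\Delta_{j\tau}z|^2,\qquad\kappa=\frac{\mu_n^2}{4\pi\lambda}\to0 .$$
Let $Q$ be an extended loop with $\int|Q'|^2\le8\pi$, and let $q$ be given by Lemma 1. All chords of $q$ are at most $2\pi$. For large $n$, the function $(a+b)^{-1/2}+\kappa b$ decreases strictly in both variables when $a+b\le4\pi^2$. Consequently
$$A_n(q_n)\le A_n(\Pi q)=B_n(\Pi q)\le B_n(q)\le B_n(Q)\le A_n(Q).\tag{11}$$
The step $B_n(\Pi q)\le B_n(q)$ uses $k^2-2\epsilon k>0$ for $|k|\ge n$.

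Apply Eq. 11 to $Q=q_n\oplus\sqrt\delta P$, where $P$ is any loop, and let $\delta\downarrow0$. Monotone convergence of the difference quotients gives
$$\tau\sum_{j<n/2}\int\frac{|\Delta_{j\tau}P|^2}{|\Delta_{j\tau}q_n|^3}\le\lambda\int|DP|^2.\tag{12}$$

*Proof of (a).* Taking $P=\sigma$ shows that $|\Delta_{j\tau}q_n|^{-3}$ is integrable. An $H^1$ function is Hölder continuous of exponent $1/2$, so $\Delta_{j\tau}q_n$ cannot vanish. By symmetric criticality $q_n$ gives a solution of Newton's equations, and it is therefore analytic. Minimality also gives $q_n=\Pi q_n$.

Now take $Q=q_n=(X,Z)$ in Eq. 11. Equality holds throughout. Hence the monotone loop $q=\Pi q$ is also a minimizer, and each of its components $x,z$ has the same speed and mutual distances as $X,Z$. Mutual distances determine distances from the center of mass, so $|x|=|X|$ and $|z|=|Z|$. By analyticity $X=\pm x$. Since $|z'|=|Z'|$, polar coordinates and analyticity show that $Z$ is a rotation of $z$ or of $\bar z$. By Eq. 2 this rotation is $\pm1$.

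Finally let $\mu_n=0$. Replace $(x,u)$ by $(\int_0^t\sqrt{x'^2+u'^2},\,0)$ for $|t|\le\pi/2$, and extend symmetrically. This preserves the speed and shortens no chord. It lengthens the chord from $-\tau/2$ to $\tau/2$ unless $u'$ vanishes there. Minimality and analyticity give $u=0$. ∎

## Limit orbits and their frequency

**Convergence.** By Eqs. 8 and 10, the terms of $F_n$ with $j\tau\ge1/K$ give
$$\sum_{|k|\ge K}k^2|\hat q_{n,k}|^2\le\frac C{\log K}\qquad(n\ge K\ge2).$$
Thus $(q_n)$ is precompact in $H^1$. Let $\gamma$ be the limit of a subsequence; it is monotone. Fatou's lemma gives
$$\int_0^\pi\mathcal E(\gamma,h)\frac{dh}h\le\liminf F_n(q_n)<\infty .$$
In particular $\int g(\rho_h)\to0$ along a sequence $h\to0$, which forces $|\gamma'|=1$ almost everywhere. The left side then equals $E(\gamma)$.

For the opposite bound, let $Q$ be a unit speed extended loop with $E(Q)<\infty$, and put $Q_\delta=\sqrt{1-\delta}\,Q\oplus\sqrt\delta\,\sigma$. Convexity in squared chords gives
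$$E(Q_\delta)\le(1-\delta)E(Q)+\delta E(\sigma).$$
The quantity $F_n(Q_\delta)$ is a Riemann sum for the function $\mathcal E(Q_\delta,h)/h$, which is continuous on $(0,\pi)$. For fixed $\delta$, Eq. 9 bounds this function by a logarithm near $\pi$. Near $0$, Eqs. 8 and 9 make it comparable to $\psi(h)/h$, where $\psi$ is nondecreasing. Both ends are therefore dominated, and $F_n(Q_\delta)\to E(Q_\delta)$.

Using Eq. 11 and letting $\delta\to0$, we obtain along the subsequence
$$E(\gamma)-\mu S(\gamma)\le\liminf\big(A_n(q_n)-3\pi\lambda\big)\le\limsup\big(A_n(q_n)-3\pi\lambda\big)\le E(Q)-\mu S(Q).\tag{13}$$
So $\gamma$ minimizes $E-\mu S$ even among unit speed extended loops.

If $\tilde\gamma$ is another minimizer, strict convexity applied to $(\gamma\oplus\tilde\gamma)/\sqrt2$ shows that all chords of the two curves agree. Comparing the chords from $s$ to $t$, to $\pi+t$ and to $\pi-t$ determines $x(s)x(t)$, $y(s)y(t)$, and then $|u(s)-u(t)|$. These data determine a monotone loop. Hence $\gamma=\gamma_\mu$ is unique and the whole sequence converges.

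Since the sequence $\mu_n\to\mu$ was arbitrary, a diagonal argument gives continuity in $\mu$. By (a), $\gamma_0$ is planar.

**Shape.** A unit speed curve that covers an arc twice has $E=\infty$. If $x$ or $y$ vanished in $(0,\pi/2)$, monotonicity would make it vanish on an interval, and an arc would coincide with its mirror image. If $\gamma_\mu(s)=\gamma_\mu(t)$ with $0\le s<t\le\pi/2$, then $x$ and $u$ would be constant on $[s,t]$ while $y$ retraced its values. Both cases are excluded. Thus $\gamma_\mu$ is injective on $[0,\pi/2]$, has $x,y>0$ inside this interval, and has only the stated double point.

**Angular momentum.** Averaging over a period gives
$$J_n=\frac{n\omega}{2\pi}\Big(S(q_n)-\epsilon\int|z|^2\Big),$$
which yields the limit in (c).

To see that this limit is positive, fold $\gamma_0=(x,iy)$ into $(x\cos\delta,\,-|x|\sin\delta+iy)$ and subtract the mean. Chords within a lobe are unchanged. Chords between the lobes, whose reciprocals are integrable, shrink by at most a factor $\cos\delta$. So $E$ increases by $O(\delta^2)$, while $S=8\sin\delta\int_0^{\pi/2}yx'$ is positive and of order $\delta$. For $\mu>0$ it follows that $\min(E-\mu S)<\min E$, and hence $S(\gamma_\mu)>0$.

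The extended loop $\sqrt{1-\delta}\,(0,e^{2it}/2)\oplus\sqrt\delta\,\sigma$ has finite energy and $S=(1-\delta)\pi$. By Eq. 13, $\liminf_{\mu\to\infty} S(\gamma_\mu)\ge\pi$. For unit speed loops,
$$2\pi-2S=\int x'^2+2\pi\sum_{k\text{ even}}(k^2-2k)|\hat z_k|^2 .$$
Therefore $S(\gamma_\mu)\to\pi$ and $\gamma_\mu$ tends to the circle. By continuity $S(\gamma_\mu)$ takes every value in $[0,\pi)$.

**Frequency.** Let $w^2$ be the mean of $|q_n'|^2$. Stationarity under scaling gives
$$A_n(q_n)=\tfrac32\lambda\int|Dq_n|^2=3\pi\lambda w^2-3\mu S(\gamma_\mu)+o(1).$$
Comparing with Eq. 13 for $Q=\gamma_\mu$, we find $\lambda w^2=\lambda+(E+2\mu S)/3\pi+o(1)$. Kepler scaling gives $\tilde\omega^2=\omega^2w^3$, which is Eq. 5. This proves (b) and (c). ∎

## Analytic solution near the crossing

Convergence in $H^1$ does not determine $q_n'(0)$. To find it we follow the orbit through all scales between $1$ and $\tau$.

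Fix $s_0\in(0,\pi/16)$ with $y(4s_0)<y(\pi/4)$ on $\gamma_\mu$. Write $q=q_n=(x,y,u)$, now replacing $u$ by $u(0)-u$. Then $q(0)=0$, and all three coordinates are nondecreasing on $[0,4s_0]$. An arc in this range is at most $\sqrt3$ times as long as its chord.

When one particle has phase $s\in(0,\pi/2)$, the others are at points $R_kq(t)$ with $t\in[0,\pi/2]$, as follows.

| type $k$ | $R_k$ reverses | $t$ belongs to |
|---|---|---|
| 0 | nothing | $s+\tau\mathbb Z,\ t\ne s$ |
| 1 | $x$ | $s+\tau/2+\tau\mathbb Z$ |
| 2 | $y$ | $-s+\tau/2+\tau\mathbb Z$ |
| 3 | $x$ and $y$ | $-s+\tau\mathbb Z$ |

Let $m_k$ be the measure $ds\,\tau\sum_t\delta_t$ on pairs of type $k$. It is symmetric in $s$ and $t$. Put
$$d_k=|q(s)-R_kq(t)|,\qquad dW=\sum_kd_k^{-3}dm_k,\qquad h=t-s,\qquad\Delta q=q(t)-q(s).$$
We have
$$d_k\ge d_0,\qquad d_1,d_3\ge x(s)+x(t),\qquad d_2,d_3\ge y(s)+y(t),$$
and $s+t\ge\tau/2$ for $k\ge1$. By (b), the *far* pairs, those with $|h|\ge s_0$, have $d_0\ge c$.

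Eq. 12 has two consequences:
$$\iint_{s<t}|\Delta V|^2dW\le\lambda\int_0^{\pi/2}|V'|^2\qquad(V\in H^1),\tag{14}$$
$$\iint_{I\times I}(\tau+|h|)^2dW\le C\lambda|I|\qquad(I=[a,b]\subset[0,4s_0],\ |I|\ge\tau).\tag{15}$$
For Eq. 14 take $P=(f,0)$ with $f(s)=\int_0^s|V'|$ on $[0,\pi/2]$. For Eq. 15 take $P=(f,if)$, where $f$ is the tent function which rises with slope 1 from $\max(0,a-\tau)$ to $b$ and then falls to zero with slope $-1$.

Define
$$N(r)=\iint_{s<r<t}\Delta q\,dW,\qquad G(r)=\int_r^{s_0}\alpha(s)\,ds,\qquad \alpha=(\alpha_1,\alpha_2,0),$$
$$\alpha_1(s)=2\tau\sum_{k=1,3}\sum_t\frac{x(t)}{d_k^3},\qquad \alpha_2(s)=2\tau\sum_{k=2,3}\sum_t\frac{y(t)}{d_k^3}.$$

**Lemma 2.** *Uniformly for $0\le r\le3s_0$,*
$$\lambda q'(r)=N(r)+G(r)+O(1).\tag{16}$$

*Proof.* Split $q(s)-R_kq(t)$ as $-\Delta q+(1-R_k)q(t)$. The equation of motion becomes $\lambda q''=N'-\alpha$, plus Coriolis and centrifugal terms which are bounded in $L^1$. So Eq. 16 holds on $[0,\pi/2]$ up to a constant vector $(c_1,c_2,c_3)$, which we must bound.

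At $r=\pi/2$ we have $x'=u'=0$, $N=0$ and $G_1=O(1)$. Hence $c_1$ and $c_3$ are bounded.

For $c_2$, fix a Lipschitz function $\phi\ge0$ supported in $(0,s_0)$ with $\int\phi x'\ge c$. This is possible by (b), and $G$ is bounded on the support of $\phi$. Multiply the equation by $\phi q'^\perp$, where $q^\perp=(-y,x,0)$, and integrate. Since $\Delta q\cdot\Delta q^\perp=0$,
$$-c_2\int\phi x'=O(1)+\iint_{s<t}\Delta q\cdot\Big(\int_s^t(\phi-\phi(s))\,q'^\perp\Big)dW .$$
Only intervals $[s,t]$ meeting the support of $\phi$ contribute. Among these, far pairs and pairs of types 1–3 have $d_k\ge c$. The remaining pairs contribute at most $C\iint_{s<t} h\,d_0^{-1}dm_0$. This is bounded by Eq. 10, because $1/\rho\le g(\rho)+3/2$ and $\tau\le\pi/j$. ∎

**Lemma 3.** *We have $|q'|\le C$ and $|G|\le C\lambda$ on $[0,3s_0]$. Pairs with $s\le s_0$ have $d_k\ge c(\tau+|h|)$. Moreover $|\alpha|\le C/\tau$ on $[0,\tau]$, and for $\tau\le s\le s_0$,*
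$$\alpha_1\asymp\frac1x,\qquad\alpha_2\asymp\frac1y,\qquad G_1(s),G_2(s)\ge c\log\frac{s_0}s.\tag{17}$$

*Proof.* **Upper bounds.** Let $[s,t]\subset[0,4s_0]$ with $h\ge2\tau$, and let $\ell$ be the length of the corresponding arc. For $j\tau\le h/2$ we have $\int_s^{t-j\tau}|\Delta_{j\tau}q|\le j\tau\ell$. Jensen's inequality gives
$$\int_s^{t-j\tau}|\Delta_{j\tau}q|^{-3}\ge\frac{(h/2)^4}{(j\tau\ell)^3}.$$
Summing over $j$ in Eq. 15, and using $\ell\le\sqrt3\,d_0$, we find
$$d_0(s,t)^3\ge ch^3\lambda^{-1}\log(h/\tau).$$
For $r\le3s_0$ this implies
$$|N(r)|\le\sum_k\iint_{s<r<t}d_k^{-2}dm_k\le C\lambda.\tag{18}$$
Indeed, far pairs contribute $O(1)$. The other pairs with $2^i\tau<h\le2^{i+1}\tau$ have measure at most $C4^i\tau^2$ and contribute at most $C(\lambda/i)^{2/3}$, for $1\le i\le C\lambda$. Those with $h\le2\tau$ contribute at most $C\lambda^{2/3}$, by Eq. 15 and Hölder's inequality.

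By monotonicity each component of $N$ is at least $-C$. Thus
$$\lambda x'\ge G_1-C,\qquad\lambda y'\ge G_2-C.\tag{19}$$
Suppose that $G_1(r_*)=2\lambda$ for some $r_*$. Then $x(s)\ge s$ on $[0,r_*]$, and
$$G_1(0)-G_1(r_*)\le2\sum_{k=1,3}\iint_{s<r_*}d_k^{-2}dm_k\le C\lambda .$$
Here we used Eq. 18 for $t>r_*$, and $d_k\ge\max(s,t)\ge\tau/4$ for $t\le r_*$. The same argument applies to $G_2$. Hence $|G|\le C\lambda$, and Eq. 16 gives $|q'|\le C$.

**Lower bounds.** Suppose $\tau\le s\le s_0$ and $x(s)\ge c\tau$. Choose $H\in[\tau,s]$ with $H\asymp x(s)$. The terms of type 1 with $t\in[s,s+H]$ give
$$\alpha_1(s)\ge c/x(s)\ge c/s,\tag{20}$$
and likewise for $\alpha_2$ and $y$.

We apply this twice. For fixed $r_0>0$, (b) gives $x,y\ge\tau$ on $[r_0,s_0]$. If $r_0$ is small enough, Eqs. 19 and 20 then give $\lambda x',\lambda y'\ge1$ on $[0,r_0]$. Hence $x,y\ge\tau$ on $[\lambda\tau,s_0]$. A second application gives $G_1,G_2\ge c\lambda$ and $x',y'\ge c$ on $[0,\sqrt\tau]$. In particular $x(s),y(s)\ge c\tau$ for $\tau/4\le s\le4s_0$, so Eq. 20 holds throughout $[\tau,s_0]$.

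For $\sqrt\tau\le r\le2s_0$, the pairs of type 0 with $h\le\sqrt\tau$ contribute at least $c\sum_{j\le\tau^{-1/2}}1/j\ge c\lambda$ to the sum of the components of $N(r)$. Therefore $x'+y'+u'\ge c$ on all of $[0,2s_0]$.

These bounds give $d_k\ge c(\tau+|h|)$ for $s\le s_0$. Finally,
$$\alpha_1(s)\le C\tau\sum_t\big(\tau+x(s)+|h|\big)^{-2}\le\frac C{\tau+x(s)},$$
and similarly for $\alpha_2$. ∎

Take $r_0$ so small that $G_1,G_2\ge2$ on $[0,r_0]$. For $\tau\le r\le r_0$ put
$$L=\log\frac1r,\qquad\Lambda=\sum_{j\le r/\tau}\frac1j,\qquad a=|G(r)|,\qquad e=\frac{G(r)}a .$$
Let $v=v(r)$ be the positive multiple of $e$ determined by
$$\lambda|v|-\Lambda|v|^{-2}=a.\tag{21}$$
Lemma 3 gives $a\ge cL$ and $a+\Lambda\asymp\lambda$, so $|v|\asymp1$. The next lemma says that at scale $r$ the motion is nearly uniform, with velocity $v$.

**Lemma 4.** *For $\tau\le r\le r_0$,*
$$\frac1r\int_0^r|q'-v|^2\le C\frac{\log a}a\le C\frac{\log L}L.\tag{22}$$

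*Proof.* Let $V(s)=q(s)-sv$ for $s\le r$, and $V(s)=V(r)$ for $s>r$. Multiply Eq. 16 by $V'$ and integrate:
$$\lambda\int_0^rq'\cdot V'=\iint_{s<t}\Delta q\cdot\Delta V\,dW+G(r)\cdot V(r)+\int_0^r\alpha\cdot V+O(r).\tag{23}$$

Pairs with $s<r<t$ contribute $O(r)$, since $|\Delta V|\le C(r-s)$ and $|\Delta q|\,d_k^{-3}\le C(\tau+h)^{-2}$.

For pairs of types 1–3 with $t\le r$, we have $|\Delta q\cdot\Delta V|\le Ch^2$ and $d_k\ge c(\tau+h+\min(x(s),y(s)))$. They contribute at most
$$Cr+C\int_\tau^r\Big(\log_+\frac sx+\log_+\frac sy\Big)ds .$$
On the other hand, Lemma 3 gives
$$\int_0^r\alpha\cdot V\le Cr-c\int_\tau^r\Big(v_1\frac sx+v_2\frac sy\Big)ds .$$
Since $v_1,v_2\ge c/a$, the expression $C\log_+\xi-cv_i\xi$ is bounded above by a constant times $\log a$, uniformly in $\xi>0$. So these two contributions sum to at most $Cr\log a$.

For pairs of type 0 with $t\le r$, write
$$2\Delta q\cdot\Delta V=|\Delta V|^2+(d_0^2-h^2|v|^2).$$
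The first term is estimated by Eq. 14. For the second,
$$\frac{d_0^2-h^2|v|^2}{d_0^3}\le\frac{d_0^2-h^2|v|^2}{h^3|v|^3}\le\frac1{h^2|v|^3}\int_s^t|q'|^2-\frac1{h|v|}.$$
Integrating over $0\le s\le r-h$ and summing over $h=j\tau\le r$, we see that these pairs contribute at most
$$\frac\lambda2\int_0^r|V'|^2+\frac\Lambda{2|v|^3}\int_0^r(|q'|^2-|v|^2)+Cr .$$

Put $\beta=\lambda-\Lambda|v|^{-3}=a/|v|$, so that $G(r)=\beta v$. Eq. 23 now gives
$$\frac\beta2\int_0^r(|q'|^2-|v|^2)-\beta v\cdot\int_0^r(q'-v)\le Cr\log a .$$
The left side equals $\frac\beta2\int_0^r|q'-v|^2$. ∎

*Proof of (d).* **The direction stays away from the axes.** Decrease $r_0$ so that the right side of Eq. 22 is small. If $e_2$ is below a small constant, then $y(r)/x(r)$ is small, and Eq. 17 gives $\alpha_2>\alpha_1$. In that case $G_2/G_1$ increases as $r$ decreases. The same holds with the indices exchanged.

At $r_0$, both $G_1$ and $G_2$ are bounded above and below independently of $n$. Hence $e_1,e_2\ge c$ on $[\tau,r_0]$. Using Eq. 22 for small $r$, and (b) otherwise, we obtain
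$$x\asymp y\asymp r,\qquad|\alpha|\asymp1/r,\qquad a\asymp L.\tag{24}$$

**An equation in the scale.** In this step $o(1)$ refers to the limit $\min(L,\Lambda)\to\infty$, and is uniform in $n$. For fixed $K$, Eq. 22 at the scales $r$ and $Kr$ gives $q(t)=tv(r)+o(r)$ for $t\le Kr$. The terms with $t>Kr$ contribute $O(1/K)$ to $r\alpha(r)$. The remaining terms form Riemann sums, so
$$r\alpha_1(r)=\frac{2e_1}{|v|^2}\int_0^\infty\left(\frac t{[e_1^2(1+t)^2+e_2^2(1-t)^2]^{3/2}}+\frac t{(1+t)^3}\right)dt+o(1).$$
The substitution $\xi=(t-1)/(t+1)$ gives the values $1/(2e_1^2)$ and $1/2$ for the two integrals. The calculation for $\alpha_2$ is the same. Therefore
$$\frac{dG_i}{dL}=\frac1{|v|^2}\Big(e_i+\frac1{e_i}\Big)+o(1),\qquad i=1,2.$$
With $\chi=e_1^2-e_2^2$ this becomes
$$\frac{da}{dL}=\frac3{|v|^2}+o(1),\qquad\frac{d\chi}{dL}=\frac{-4\chi+o(1)}{a|v|^2}.\tag{25}$$

**The angle.** We have $a|v|^2\asymp L$. So for every $\delta>0$ there is a $K$ such that the second part of Eq. 25 gives
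$$|\chi|\le\delta+(K/L)^c\qquad\text{for }K\le L\le\log(1/\tau)-K.\tag{26}$$
For fixed $r$, Eqs. 21 and 24 give $|v|\to1$ as $n\to\infty$. Let $n\to\infty$ and then $r\to0$ in Eqs. 22 and 26. We find $(\gamma_\mu(r)-\gamma_\mu(0))/r\to e_*$. By Eq. 2 the left derivative is the same. The other branch has tangent $(-1,1,0)/\sqrt2$, which is perpendicular to $e_*$.

**The speed.** Put $L=\theta\lambda$ with $0<\theta<1$. Since $\log(1/\tau)=\lambda+O(1)$, we have $\Lambda/\lambda\to1-\theta$. By Eq. 26, $e\to e_*$.

By Eq. 24 the functions $a/\lambda$ are uniformly Lipschitz in $\theta$ and at most $C\theta$. Let $b(\theta)$ be the limit of a subsequence, and let $\nu(\theta)$ be the corresponding limit of $|v|$. Eqs. 21 and 25 give
$$b=\nu-\frac{1-\theta}{\nu^2},\qquad b'=\frac3{\nu^2},\qquad\nu(0)=1 .$$
Eliminating $b$ gives $(\nu^3+2(1-\theta))\nu'=2\nu$, which integrates to
$$\nu^4+8(1-\theta)\nu=9.\tag{27}$$
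This equation has a unique positive root, so the whole sequence converges. As $\theta\to1$, both $\nu$ and $b$ tend to $\sqrt3$.

By Lemma 3 and Eq. 24,
$$|G(0)-G(\exp(-\theta\lambda))|\le C(1-\theta)\lambda+C .$$
Hence $G(0)/\lambda\to\sqrt3\,e_*$. Since $N(0)=0$, Eq. 16 gives $q_n'(0)\to\sqrt3\,e_*$. ∎

Eqs. 22 and 27 also describe the approach to the crossing. The mean speed over the phase interval $[0,n^{-\theta}]$ tends to $\nu(\theta)$, which rises from $1$ to $\sqrt3$ and does not depend on the angular momentum.

## References

1. C. Moore, Phys. Rev. Lett. 70 (1993) 3675.
2. A. Chenciner and R. Montgomery, Ann. of Math. 152 (2000) 881.
3. M. Nauenberg, *Periodic orbits for three particles with finite angular momentum*, arXiv:nlin/0112003. See also arXiv:math/0504283.
4. C. Marchal, Celest. Mech. Dyn. Astron. 78 (2000) 279.
5. A. Chenciner, J. Féjoz and R. Montgomery, Nonlinearity 18 (2005) 1407.
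6. R. Calleja, C. García-Azpeitia, O. Hénot, J.-P. Lessard and J. D. Mireles James, arXiv:2406.17564.
7. R. Calleja, A. Chenciner, J. Féjoz and O. Hénot, arXiv:2612.39667.
8. O. Stavriianov, arXiv:2612.12537.
9. D. L. Ferrario and S. Terracini, Invent. Math. 155 (2004) 305.
10. A. Chenciner and J. Féjoz, Regul. Chaotic Dyn. 14 (2009) 64.
11. G. Yu, arXiv:1509.04999 and arXiv:1711.05071.
12. R. Calleja, C. García-Azpeitia, J.-P. Lessard and J. D. Mireles James, Celest. Mech. Dyn. Astron. 133 (2021) 10.
13. A. Chenciner, arXiv:math/0304449, and *Some facts and more questions about the "Eight"* (2002). The attribution of the right angle to Simó is from memory.
14. G. Buck, Nature 395 (1998) 51.
15. R. Castaneira, P. Padilla and H. Sánchez-Morgado, arXiv:1510.05979.
16. J. O'Hara, Topology Appl. 48 (1992) 147.
17. A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi and R. Howard, Topology 42 (2003) 381.
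18. V. Barutello and S. Terracini, Nonlinearity 17 (2004) 2015.
19. Yu. G. Reshetnyak, Siberian Math. J. 9 (1968) 683.
20. G. T. Sallee, Geom. Dedicata 2 (1973) 311.
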